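\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}
\newcommand{\bF}{\mathbb F}
\newcommand{\es}{\varnothing}
\newcommand{\sse}{\subseteq}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\PG}{PG}

\begin{document}

\title[Rainbow triangles in projective geometries]{A short proof of the structure theorem for rainbow-triangle-free projective geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chun, Douthitt, Ge, Huynh, Kroeker and Nelson showed that a colouring of a finite projective geometry has no rainbow triangle precisely when it is a `lift-join' of two-coloured subspaces. We give a short, self-contained proof of their theorem in its full generality, which allows any number of colours, non-Desarguesian planes, and parallel elements of different colours. One double count finds a line on which some colour appears just once, and one maximal choice turns that line into a decomposition of the whole geometry.
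\end{abstract}

\maketitle

\section{Introduction}

The multicoloured Erd\H{o}s-Hajnal conjecture~[\ref{eh}] predicts that forbidding a fixed pattern in an edge-coloured complete graph forces a clique of polynomial size on which some colour is missing. For three colours and a forbidden rainbow triangle, Fox, Grinshpun and Pach~[\ref{fgp}] found the right order of magnitude. Their starting point was Gallai's theorem~[\ref{gallai}] that colourings without rainbow triangles arise from two-coloured complete graphs by repeated substitution.

Chun, Douthitt, Ge, Huynh, Kroeker and Nelson~[\ref{source}] posed the corresponding problem for colourings of the points of a projective geometry, where a triangle consists of three collinear points. The centrepiece of their paper is a geometric counterpart of Gallai's theorem. Our purpose is to give it a simpler proof.

\subsection*{Results}

The theorem in question is [\ref{source}, Theorem 6.7]. It is stated for connected modular matroids, a class that includes all finite projective planes and all the geometries $\PG(n-1,q)$. The terminology is recalled in Sections~\ref{prelimsec} and~\ref{ljsec}.

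\begin{theorem}\label{main}
Let $c$ be a colouring of a connected modular matroid $M$. The following are equivalent:
\begin{enumerate}[(i)]
\item\label{notri} no triangle of $M$ is rainbow;
\item\label{nocirc} no circuit of $M$ with at least three elements is rainbow;
\item\label{join} $c = \bigotimes_{i=1}^t (c|F_i)$ for some mutually skew nonempty flats $F_1, \dotsc, F_t$, where $r(F_1) = 1$ or $|c(F_1)| \le 2$, and where, for each $i \ge 2$, the colouring $c|F_i$ is simple and $|c(F_i)| \le 2$.
\end{enumerate}
\end{theorem}

For $M = \PG(n-1,q)$, condition (\ref{join}) has a concrete meaning. There is a decomposition $\bF_q^n = V_1 \oplus \dotsb \oplus V_t$ in which each $V_i$ carries at most two colours, and every nonzero vector has the colour of its last nonzero component.

As in [\ref{source}], the substance of the proof lies in finding a nonempty `decomposer', a flat along which the colouring splits. There it is found through a minimal counterexample. Ranks two and three are treated separately; in general, one takes a minimal decomposer of a hyperplane, shows that contracting it neither creates a rainbow triangle nor loses a colour, and pulls back a decomposer of the contraction. The inductive hypothesis is applied to three different minors.

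We find the decomposer directly. A double count gives a line on which some colour, say red, occurs in just one point. This point is a flat that is spanned by red elements and can be enlarged without gaining a red element. We take a maximal flat with these two properties. Either it is a decomposer, or some colour class fails to span, in which case the closure of that class is a decomposer. Nothing is contracted. The rest of the proof also shrinks: by proving the implications in a cycle, we need neither associativity of lift-joins nor a separate reduction from circuits to triangles. Only elementary matroid theory is assumed.

For completeness we also deduce the Erd\H{o}s-Hajnal bound of [\ref{source}]. The case $(q,k,\ell) = (2,3,2)$ of the following is [\ref{source}, Theorem 1.6].

\begin{theorem}\label{mainbound}
Fix a prime power $q$ and integers $2 \le \ell \le k$, and let $\rho = \binom{\ell}{2} / \binom{k}{2}$. Every rainbow-triangle-free colouring of $\PG(n-1,q)$ with colours from $\{1, \dotsc, k\}$ has a flat of rank at least $\rho n$ with at most $\ell$ colours. For some such colouring, all flats with at most $\ell$ colours have rank at most $\rho n + O(\log n)$.
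\end{theorem}

Decomposers and lift-joins are taken from [\ref{source}], where lift-joins are credited to [\ref{bkknp}]; we point out our other debts to [\ref{source}] as they arise. The step from a nonspanning colour class to a decomposer mirrors the use of a disconnected colour in the proof of Gallai's theorem by Gy\'arf\'as and Simonyi~[\ref{gs}]. Desarguesian planes were treated earlier, using valuations, by Carter and Vogt~[\ref{cv}] and by Hales and Straus~[\ref{hs}], and related colourings appear in work of Bogomolov and Tschinkel~[\ref{bt}]. For three colours in $\PG(n-1,q)$, another approach, through Kemperman's theorem on sumsets, is suggested in [\ref{source}].

\section{Preliminaries}\label{prelimsec}

Our matroid terminology follows Oxley~[\ref{oxley}], and matroids are finite until Section~\ref{infsec}. We write $E$, $r$ and $\cl$ for the ground set, rank function and closure operator of $M$. \emph{Points}, \emph{lines} and \emph{planes} are flats of rank one, two and three, so a point may contain several parallel elements. A \emph{triangle} is a three-element circuit. Flats are \emph{mutually skew} if their ranks add up to the rank of their union. A \emph{complement} of a flat $F$ is a flat $F'$ skew to $F$ with $F \cup F'$ spanning; extending a basis of $F$ to a basis of $M$ shows that one exists.

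For a flat $F$ and an element $e \notin F$, the \emph{$F$-class} of $e$ is
\[ [e]_F = \cl(F \cup \{e\}) - F. \]
By the exchange axiom, the $F$-classes partition $E - F$. If $W$ is a flat containing $F$, then $W - F$ is a union of $F$-classes, and hence so is each $W$-class.

A \emph{colouring} of $M$ is a function $c$ with domain $E$, and $|c|$ is the number of colours it uses. A set is \emph{monochromatic} if $c$ is constant on it, and \emph{rainbow} if $c$ is injective on it. A colouring of a loopless matroid is \emph{simple} if every point is monochromatic. A \emph{decomposer} is a flat $F \ne E$ such that every $F$-class is monochromatic.

\section{Modularity}

A matroid is \emph{modular} if $r(F \cap F') = r(F) + r(F') - r(F \cup F')$ for all flats $F$ and $F'$. In particular, any two lines in a plane meet.

A connected matroid of rank zero has at most one element, and satisfies all three conditions of Theorem~\ref{main} (with $t = |E|$). From now on, then, $M$ is a connected modular matroid of positive rank, and so has no loops. We need three standard facts; compare [\ref{source}, Section 4].

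\begin{lemma}\label{modular}
Let $F$ be a flat of $M$.
\begin{enumerate}[(a)]
\item\label{mtri} Any two nonparallel elements of an $F$-class form a triangle with some element of $F$.
\item\label{mline} Every line of $M$ has at least three points.
\item\label{mcomp} If $F'$ is a complement of $F$, then $r(W \cap F') = r(W) - r(F)$ for every flat $W \supseteq F$. In particular, each $F$-class meets $F'$ in a point.
\end{enumerate}
\end{lemma}
\begin{proof}
For (\ref{mtri}), the line $L$ spanned by the two elements satisfies $r(L \cap F) = 2 + r(F) - (r(F)+1) = 1$, and any element of $L \cap F$ will do. For (\ref{mline}), let $x$ and $y$ be nonparallel. By connectedness, some circuit $C$ contains both. They lie in the same $\cl(C - \{x,y\})$-class, so by (\ref{mtri}) they lie in a triangle. For (\ref{mcomp}), we have $r(W \cap F') = r(W) + r(F') - r(M) = r(W) - r(F)$; the last assertion follows by taking $W = F$ and $W = F \cup [e]_F$.
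\end{proof}

By (\ref{mline}), the restriction of $M$ to a nonempty flat is again connected, and it is clearly modular.

\section{Decomposers}\label{decompsec}

Throughout this section, $c$ is a colouring of $M$ with no rainbow triangle. We begin by seeing what happens to a monochromatic class when its flat grows.

\begin{lemma}\label{grow}
Let $F$ be a flat, let $a, b \notin F$ have different colours, and let $F^+ = \cl(F \cup \{b\})$. If $[a]_F$ is monochromatic, then $a \notin F^+$, and every element of $[a]_{F^+}$ has colour $c(a)$ or $c(b)$.
\end{lemma}
\begin{proof}
The flat $H = F \cup [a]_F$ does not contain $b$, so $a \notin F^+$ by exchange. Let $y \in [a]_{F^+} = \cl(H \cup \{b\}) - F^+$. If $y \in H$, then $c(y) = c(a)$. Otherwise $y$ and $b$ are nonparallel elements of one $H$-class, so Lemma~\ref{modular}(\ref{mtri}) gives a triangle $\{y,b,z\}$ with $z \in H$. Since $y \notin F^+$, we have $z \notin F$, and so $c(z) = c(a)$. This triangle is not rainbow, so $c(y) \in \{c(a), c(b)\}$.
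\end{proof}

Single out any one colour as \emph{red}. A flat is \emph{red-spanned} if it is the closure of a nonempty set of red elements, and a set is \emph{red-free} if it has no red element. The next lemma is a coloured form of [\ref{source}, Lemma 4.6].

\begin{lemma}\label{redfree}
If $F$ is a red-spanned flat, then every red-free $F$-class is monochromatic.
\end{lemma}
\begin{proof}
Let $[a]_F$ be red-free, let $B$ be a red basis of $F$, and let $b \in B$. If $B = \{b\}$, then any two nonparallel elements of $[a]_F$ form a triangle with $b$, so have the same colour. As $[a]_F$ contains at least two points by Lemma~\ref{modular}(\ref{mline}), it is monochromatic.

Otherwise let $F_0 = \cl(B - \{b\})$. The class $[a]_{F_0} \sse [a]_F$ is monochromatic by induction on $|B|$. By Lemma~\ref{grow}, each element of $[a]_F$ has colour $c(a)$ or is red, and the latter is excluded.
\end{proof}

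We next find a line from which to start. The three triangles in the first paragraph below come from the proof of [\ref{source}, Lemma 5.6], and the idea of comparing colour counts by projection comes from that of [\ref{source}, Lemma 5.7]. We project from a point whose colour is absent from the line, which gives exact counts at once.

\begin{lemma}\label{seed}
If $r(M) \ge 2$ and $|c| \ge 3$, then there is a line on which some colour occurs in exactly one point.
\end{lemma}
\begin{proof}
Suppose not. Assume first that three colours $1,2,3$ occur on a line $L$. Each occurs in at least two points of $L$, so there are nonparallel $x,y \in L$ coloured $1$ and $2$. Any element of $L$ coloured $3$ is parallel to $x$ or $y$, so there are elements $x'$ and $y'$ coloured $3$ that are parallel to $x$ and $y$ respectively. For $w$ in a third point of $L$, the triangles $\{w,x,y\}$, $\{w,x',y\}$ and $\{w,x,y'\}$ give $c(w) \in \{1,2\} \cap \{2,3\} \cap \{1,3\} = \es$, which is absurd.

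So every line has at most two colours, and every rainbow triple is independent. Since $|c| \ge 3$, it follows that each point is monochromatic, and that some plane $P$ contains three colours $1,2,3$. It contains no fourth colour, as two of its lines would then have no colour in common. We now count points and lines in $P$. Call a line an \emph{$ij$-line} if its colours are $i$ and $j$.

Let $\{i,j,k\} = \{1,2,3\}$, let $L$ be an $ij$-line, and let $p$ be a point coloured $k$. The lines through $p$ correspond bijectively to the points of $L$. Each is therefore an $ik$-line or a $jk$-line, and
\[ \#\{\text{points of $L$ coloured $i$}\} = \#\{\text{$ik$-lines through $p$}\}. \]
The left side does not depend on $p$, nor the right side on $L$. So their common value is a positive integer $n_{ij}$ that depends only on the ordered pair $(i,j)$.

Name the colours so that $m = n_{12}$ is the least of these six integers. Count the points coloured $1$, first along the lines through a point coloured $3$, and then along the lines through a point coloured $1$. This gives
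\begin{align*}
m n_{13} &= 1 + n_{23}(m-1) + n_{32}(n_{13}-1) \\
&\ge 1 + m(m-1) + m(n_{13}-1) \\
&= m n_{13} + (m-1)^2.
\end{align*}
Thus $m = 1$, so a $12$-line has exactly one point coloured $1$, a contradiction.
\end{proof}

We can now prove the decomposition theorem [\ref{source}, Theorem 5.9].

\begin{theorem}\label{decomposer}
If $r(M) \ge 2$ and $|c| \ge 3$, then there is a nonempty decomposer.
\end{theorem}
\begin{proof}
If some colour class is not spanning, then its closure is a decomposer by Lemma~\ref{redfree}. So we may assume that every colour class is spanning.

Let red be the colour given by Lemma~\ref{seed}. The point in that lemma is red-spanned, and the rest of the line is a red-free class of it. We may therefore choose a maximal red-spanned flat $F$ subject to having a red-free class, say $[a]_F$.

\begin{claim}\label{spread}
Let $x,y \notin F$ have different colours, neither of them red. If $[x]_F$ is red-free, then so is $[y]_F$.
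\end{claim}
\begin{subproof}
By Lemma~\ref{redfree}, the class $[x]_F$ is monochromatic. By Lemma~\ref{grow}, the flat $F^+ = F \cup [y]_F$ has the red-free class $[x]_{F^+}$. A red element in $[y]_F$ would make $F^+$ red-spanned, contrary to the maximality of $F$.
\end{subproof}

Since $|c| \ge 3$ and every colour class is spanning, there is some $b \notin F$ whose colour is neither red nor $c(a)$. By~\ref{spread}, the class $[b]_F$ is red-free. Each non-red element outside $F$ differs in colour from $a$ or from $b$, so its class is red-free by~\ref{spread} again. Hence every $F$-class is either entirely red or red-free, and $F$ is a decomposer by Lemma~\ref{redfree}.
\end{proof}

\section{Lift-Joins}\label{ljsec}

We now recall the operation that appears in Theorem~\ref{main}. It is well-defined by Lemma~\ref{modular}(\ref{mcomp}).

\begin{definition}
Let $c_1$ and $c_2$ be colourings of skew flats $F_1$ and $F_2$, with $c_2$ simple. Their \emph{lift-join} $c_1 \otimes c_2$ is the extension of $c_1$ to $\cl(F_1 \cup F_2)$ that gives each $F_1$-class in this flat the $c_2$-colour of the point where it meets $F_2$. For mutually skew flats, $\bigotimes_{i=1}^t c_i$ means $(\dotsb (c_1 \otimes c_2) \otimes \dotsb) \otimes c_t$.
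\end{definition}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (\ref{nocirc}) implies (\ref{notri}).

We show that (\ref{notri}) implies (\ref{join}) by induction on $r(M)$. If $r(M) = 1$ or $|c| \le 2$, take $t = 1$ and $F_1 = E$. Otherwise, by Theorem~\ref{decomposer}, we may choose a maximal nonempty decomposer $F$. Let $F'$ be a complement of $F$. Since the $F$-classes are monochromatic, $c|F'$ is simple and $c = (c|F) \otimes (c|F')$. If $|c(F')| \le 2$, we are done by appending $F'$ to the flats that induction gives for $M|F$.

Suppose that $|c(F')| \ge 3$. Then $r(F') \ge 2$, so $M|F'$ has a nonempty decomposer $D$ by Theorem~\ref{decomposer}. The flat $W = \cl(F \cup D)$ has rank $r(F) + r(D)$, so lies strictly between $F$ and $E$. Let $K$ be a $W$-class. By Lemma~\ref{modular}(\ref{mcomp}), we have $W \cap F' = D$, and the flat $(W \cup K) \cap F'$ has rank $r(D) + 1$. So $K \cap F'$ is a $D$-class of $M|F'$, and is monochromatic. But $K$ is a union of monochromatic $F$-classes, each of which meets $F'$, so $K$ is monochromatic too. Thus $W$ is a decomposer, contrary to the choice of $F$.

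Finally, assume (\ref{join}), and suppose that $C$ is a rainbow circuit with $|C| \ge 3$. Write $W_i = \cl(F_1 \cup \dotsb \cup F_i)$, so that $W_t = E$, and let $i$ be least with $C \sse W_i$. The condition on $F_1$ gives $i \ge 2$. By the definition of a lift-join, each $W_{i-1}$-class in $W_i$ is monochromatic with a colour from $c(F_i)$. Hence $C - W_{i-1}$ has one or two elements; let $x$ be one of them. Since $x \in \cl(C - \{x\})$, there is a second one, $y$, and $x \in [y]_{W_{i-1}}$. So $c(x) = c(y)$, a contradiction. This proves (\ref{nocirc}).
\end{proof}

\section{Erd\H{o}s-Hajnal}

The averaging argument and the random construction below are those of [\ref{source}, Sections 8 and 9], which parallel [\ref{fgp}]. We write them in coordinates, giving each nonzero vector the colour of the point it spans. Mutually skew flats that span $\PG(n-1,q)$ correspond to a decomposition $\bF_q^n = V_1 \oplus \dotsb \oplus V_t$. A vector whose last nonzero component is $v_i$ is congruent to $v_i$ modulo $V_1 \oplus \dotsb \oplus V_{i-1}$, so in a lift-join it has the colour of $v_i$.

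\begin{proof}[Proof of Theorem~\ref{mainbound}]
Let $V_1, \dotsc, V_t$ be given by Theorem~\ref{main}; each carries at most two colours. A uniformly random set $S$ of $\ell$ colours contains those of $V_i$ with probability at least $\rho$. So, for some $S$, the sum of the $V_i$ whose colours lie in $S$ has dimension at least $\rho n$. Every nonzero vector of this sum has its colour in $S$.

For the second statement, let $n$ be large, let $t = \binom{k}{2}$, and let $d = \lceil 2 \log_2 n \rceil + 1$. Write $\bF_q^n = V_1 \oplus \dotsb \oplus V_t$ with $\dim V_i \le \lceil n/t \rceil$, and colour the points of $V_i$ independently and uniformly with the $i$th pair of colours. A $d$-dimensional subspace has at least $n^2$ points, so the expected number of monochromatic ones in $V_i$ is at most $q^{nd} 2^{1-n^2} < 1$. Fix colourings that have none. Their lift-join has no rainbow triangle, by Theorem~\ref{main}.

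Let $U$ be a subspace whose colours lie in an $\ell$-element set $S$, and let $U_i$ be the projection of $U \cap (V_1 \oplus \dotsb \oplus V_i)$ to $V_i$. The colours of $U_i$ lie in $S$, so $\dim U_i < d$ unless $S$ contains the $i$th pair. Therefore
\[ \dim U = \sum_{i=1}^t \dim U_i \le \tbinom{\ell}{2} \lceil n/t \rceil + td = \rho n + O(\log n). \qedhere \]
\end{proof}

\section{Infinite Fields}\label{infsec}

Over a field with a nontrivial non-Archimedean valuation, Theorem~\ref{decomposer} fails. The examples in [\ref{source}], which extend those of [\ref{cv}, \ref{hs}], have no line on which a colour occurs exactly once. Our proof shows that this is the only way in which it can fail.

\begin{theorem}
Let $\bF$ be any field, and let $c$ be a rainbow-triangle-free colouring of $\PG(n-1,\bF)$ with at least three colours. There is a nonempty decomposer if and only if some colour occurs exactly once on some line.
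\end{theorem}
\begin{proof}
Lemmas~\ref{modular}, \ref{grow} and~\ref{redfree} need only the rank to be finite. The same is true of the proof of Theorem~\ref{decomposer}, once the line in Lemma~\ref{seed} is given. The converse is noted in [\ref{source}]: if $F$ is a nonempty decomposer, then some $x \in F$ and $y \notin F$ have different colours, and all points other than $x$ on the line they span lie in $[y]_F$.
\end{proof}

\section*{References}
\newcounter{refs}
\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{bt}
F. Bogomolov, Y. Tschinkel,
Commuting elements in Galois groups of function fields,
arXiv:math/0012245.

\item\label{bkknp}
M. Bonamy, F. Kardo\v{s}, T. Kelly, P. Nelson, L. Postle,
The structure of binary matroids with no induced claw or Fano plane restriction,
Advances in Combinatorics 2019:1.

\item\label{cv}
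D. S. Carter, A. Vogt,
Collinearity-preserving functions between Desarguesian planes,
Mem. Amer. Math. Soc., no. 235 (1980).

\item\label{source}
C. Chun, J. D. Douthitt, W. Ge, T. Huynh, M. E. Kroeker, P. Nelson,
Rainbow triangles and the Erd\H{o}s-Hajnal problem in projective geometries,
arXiv:2505.13781 (2025).

\item\label{eh}
P. Erd\H{o}s, A. Hajnal,
Ramsey-type theorems,
Discrete Appl. Math. 25 (1989), 37--52.

\item\label{fgp}
J. Fox, A. Grinshpun, J. Pach,
The Erd\H{o}s-Hajnal conjecture for rainbow triangles,
J. Combin. Theory Ser. B 111 (2015), 75--125.

\item\label{gallai}
T. Gallai,
Transitiv orientierbare Graphen,
Acta Math. Acad. Sci. Hungar. 18 (1967), 25--66.

\item\label{gs}
A. Gy\'arf\'as, G. Simonyi,
Edge colorings of complete graphs without tricolored triangles,
J. Graph Theory 46 (2004), 211--216.

\item\label{hs}
A. W. Hales, E. G. Straus,
Projective colorings,
Pacific J. Math. 99 (1982), 31--43.

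\item\label{oxley}
J. G. Oxley,
Matroid Theory, second edition,
Oxford University Press (2011).

\end{list}

\end{document}
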